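\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hr}{H^2_{\mathrm{rad}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of instability for 4NLS]{A short proof of the strong instability of ground states for the fourth order NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonheure, Casteras, Gou and Jeanjean that radial ground states of the biharmonic NLS are unstable by blow-up. It rests on a tangent line inequality for the action and on a virial estimate for one explicit vector field. The same argument covers mass-critical and mass-supercritical powers, with or without second order dispersion.
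\end{abstract}

\subjclass[2020]{35Q55, 35B35, 35B44}
\keywords{Biharmonic NLS; ground state; strong instability; virial identity}

\maketitle

\section{Introduction}

This note deals with the Cauchy problem
\begin{equation}\label{nls}
i\partial_t\psi-\gamma\Delta^2\psi+\mu\Delta\psi+|\psi|^{2\sigma}\psi=0,\qquad \psi(0)=u_0\in H^2(\R^N).
\end{equation}
Functions are complex valued, $\|\cdot\|_q$ is the norm of $L^q(\R^N)$, and $\Hr$ is the radial subspace of $H^2(\R^N)$. A standing wave $e^{i\omega t}u(x)$ solves \eqref{nls} when
\begin{equation}\label{ell}
\gamma\Delta^2u-\mu\Delta u+\omega u=|u|^{2\sigma}u,\qquad u\in H^2(\R^N).
\end{equation}
Throughout, $p:=2\sigma+2$ and
\begin{equation}\label{hyp}
N\ge2,\qquad \gamma>0,\qquad \mu\ge0,\qquad \omega>0,\qquad 4\le\sigma N<\frac{4N}{(N-4)^+},
\end{equation}
the last bound being $+\infty$ if $N\le4$. The energy, the action and the virial functional are
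\begin{gather*}
E_0(v)=\frac\gamma2\|\Delta v\|_2^2+\frac\mu2\|\nabla v\|_2^2-\frac1p\|v\|_p^p,\qquad
E_\omega(v)=E_0(v)+\frac\omega2\|v\|_2^2,\\
Q(v)=\gamma\|\Delta v\|_2^2+\frac\mu2\|\nabla v\|_2^2-\frac{\sigma N}{2p}\|v\|_p^p .
\end{gather*}
A \emph{ground state} is a nontrivial solution of \eqref{ell} whose action is least among all nontrivial solutions.

Equation \eqref{nls} comes from nonlinear optics \cite{KaSh,FiIlPa}. Boulenger and Lenzmann \cite{BoLe} proved that it has blowing-up solutions, and obtained the instability of radial ground states for $\mu=0$, $\sigma N>4$, $\sigma\le4$. Bonheure, Casteras, Gou and Jeanjean \cite{BCGJ} treated the whole range \eqref{hyp}. For $\sigma\le4$ they obtained blow-up in finite time, except when $\mu=0$ and $\sigma N=4$. That case was recently settled by L.~Dinh \cite{LDi}.

\begin{definition}
A solution $\psi$ of \eqref{nls} with maximal interval $[0,T)$ blows up in finite time if $T<\infty$, and in infinite time if $T=\infty$ and $\sup_t\|\psi(t)\|_{H^2}=\infty$. A ground state is unstable by blow-up if each of its $H^2$ neighborhoods contains the initial datum of a solution which blows up.
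\end{definition}

We prove the following statements.

\begin{thm}\label{thm1}
Assume \eqref{hyp} and $\sigma\le4$, and let $u$ be a radial ground state. For every $\lambda>1$, the solution of \eqref{nls} with $u_0=\lambda u$ blows up in finite time. In particular, $u$ is unstable by blow-up in finite time.
\end{thm}

\begin{thm}\label{thm2}
Assume \eqref{hyp} and $\sigma>4$, and let $u$ be a radial ground state. For every $\lambda>1$, the solution of \eqref{nls} with $u_0=\lambda u$ blows up in finite or infinite time.
\end{thm}

\begin{remark}
These statements contain \cite[Theorems 1.1 and 1.2]{BCGJ} and \cite[Corollary 1.2]{LDi}. We only use that $u$ has least action among the nontrivial \emph{radial} solutions. Such a $u$ always exists, by the proof of Lemma \ref{sob}.
\end{remark}

The contribution of this note is the proof. The argument of \cite{BCGJ} follows the scheme of \cite{BeCa,Le}. It needs the Pohozaev identity, a minimization problem with two constraints, a set defined by three inequalities and preserved by the flow, and the virial estimate of \cite{BoLe}. It then distinguishes cases according to $\mu$, to $\sigma N$ and to the size of the solution at each time. The recent proof of Fu and Zhu \cite{FuZh} also quotes the estimate of \cite{BoLe}, uses a profile decomposition, and treats $\mu=0$ and $\mu>0$ separately. None of these tools or case distinctions is needed here. Apart from the Sobolev embeddings, we quote only the compactness of the radial embedding and the local Cauchy theory.

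There are two simplifications. First, in a suitable parameter the action is concave along the \emph{entire} orbit of the mass preserving dilations. One tangent line then gives a uniform negative bound on $Q$. Second, we use the virial of the vector field $x(1+|x|^4/R^4)^{-1/4}$, whose length serves as the weight in every error term. For radial functions its derivative follows from one commutator with $\Delta$. The linear errors need only the Cauchy--Schwarz inequality and one integration by parts, and the nonlinear error is handled for all powers at once by a pointwise bound and H\"older's inequality.

Several ideas are borrowed. Comparing $\|\psi(t)\|_p$ with $\|u\|_p$, and dilating until the two agree, is a device of Ohta \cite{Oh} and Fukaya and Ohta \cite{FuOh} for second order equations. Computing a localized virial by commutators is the method of \cite{BoLe}, which builds on \cite{OgTs}, and our pointwise bound is a weighted form of Strauss' inequality \cite{St}. The idea of keeping the negative term created by the localization, and using it to bound the virial itself, is due to Nguyen and V.~D.~Dinh \cite{NgDi}. It was carried out for \eqref{nls} with $\mu=0$ and $\sigma N=4$ in \cite{LDi}, which is the closest work to our virial estimate and where the quartic order of the weight already appears. That paper uses the field $xe^{-|x|^4/R^4}$, the Hessian form of the virial identity and a dyadic decomposition.

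Section \ref{sec2} contains the variational inequality and the virial estimate. The theorems are deduced from them in Section \ref{sec3}.

\section{Preliminary results}\label{sec2}

\subsection{A variational inequality}

Let $u$ be a radial ground state, and set
\[
H(v):=\gamma\|\Delta v\|_2^2+\mu\|\nabla v\|_2^2+\omega\|v\|_2^2,\qquad\text{so that}\qquad E_\omega(v)=\tfrac12H(v)-\tfrac1p\|v\|_p^p .
\]

\begin{lem}\label{sob}
If $v\in\Hr$ and $\|v\|_p=\|u\|_p$, then $E_\omega(v)\ge E_\omega(u)$.
\end{lem}

\begin{proof}
Since $N\geq 2$, radial $H^1$ functions embed compactly in $L^q$ for $2<q<2N/(N-2)$, see \cite{St}. As $2<p<2N/(N-4)^+$, interpolation shows that $\Hr\subset L^p$ is compact. Moreover $H^{1/2}$ is an equivalent norm on $H^2$. Hence $J(v):=H(v)/\|v\|_p^2$ attains its minimum on $\Hr\setminus\{0\}$. A multiple $w$ of a minimizer satisfies \eqref{ell} against radial test functions, and then against all test functions by averaging over rotations.

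Any nontrivial solution $z$ of \eqref{ell} satisfies $H(z)=\|z\|_p^p$, whence $E_\omega(z)=\frac\sigma pJ(z)^{p/(p-2)}$. Since $E_\omega(u)\le E_\omega(w)$, the function $u$ also minimizes $J$. Thus $\|v\|_p=\|u\|_p$ implies $H(v)\ge H(u)$.
\end{proof}

\begin{lem}\label{gap}
If $v\in\Hr$, $E_\omega(v)<E_\omega(u)$ and $\|v\|_p>\|u\|_p$, then
\[
Q(v)\le-2\big(E_\omega(u)-E_\omega(v)\big).
\]
\end{lem}

\begin{proof}
Put $v_s(x)=s^{N/8}v(s^{1/4}x)$. Since $\sigma N\ge4$, the function
\[
s\mapsto E_\omega(v_s)=\frac{\gamma s}2\|\Delta v\|_2^2+\frac{\mu\sqrt s}2\|\nabla v\|_2^2+\frac\omega2\|v\|_2^2-\frac{s^{\sigma N/4}}p\|v\|_p^p
\]
is concave on $(0,\infty)$. Its slope at $s=1$ is $Q(v)/2$. Choose $s\in(0,1)$ with $\|v_s\|_p=\|u\|_p$. By Lemma \ref{sob} and concavity,
\[
E_\omega(u)\le E_\omega(v_s)\le E_\omega(v)-\tfrac12(1-s)Q(v).
\]
Hence $Q(v)<0$, and $Q(v)\le(1-s)Q(v)\le-2(E_\omega(u)-E_\omega(v))$.
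\end{proof}

\subsection{The Cauchy problem and a virial estimate}

We use the local theory in the following form, see \cite[Proposition 4.1]{Pa} and \cite[Section 3]{Di}. (A dilation of $x$ reduces it to $\gamma=1$.)

\begin{lem}\label{lwp}
For $u_0\in H^2(\R^N)$, problem \eqref{nls} has a unique maximal solution $\psi\in C([0,T);H^2)$. It conserves $\|\psi\|_2$ and $E_0(\psi)$, and it belongs to $L^q_{\mathrm{loc}}([0,T);W^{2,p})$, where $q>2$ is given by $\frac4q+\frac Np=\frac N2$. If $T<\infty$, then $\|\Delta\psi(t)\|_2\to\infty$ as $t\to T$.
\end{lem}

By uniqueness, $\psi(t)$ is radial when $u_0$ is. For $R\ge1$ and $r=|x|$, define
\[
\chi=\Big(1+\frac{r^4}{R^4}\Big)^{-1/4},\qquad V=\chi\,x,\qquad \rho=\frac{|V|}R,\qquad M(v)=\operatorname{Im}\int\bar v\,V\cdot\nabla v\,dx.
\]
The field $V$ is smooth, and bounded together with all its derivatives. We have $\rho^4=1-\chi^4$ and $\partial_r\chi=-\rho^3\chi^2/R$, so that
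\[
b:=\partial_r|V|=\chi^5,\qquad h:=\dv V=b+(N-1)\chi .
\]
Since $0<\chi\le1$, it follows that $\rho\le\min\{1,r/R\}$, that $0<\partial_r\rho\le1/R$, and that
\begin{equation}\label{weights}
1-b\ge\rho^4,\qquad N-h\le2N\rho^4,\qquad|\nabla b|\le\frac{5\rho^3}R,\qquad|\Delta h|\le\frac{C_N\rho^2}{R^2}.
\end{equation}
For the second bound, use $h\ge N\chi^8$. For the last one, scale to $R=1$. Then $\rho$ is comparable to $\min\{1,r\}$, while $\Delta h$ is bounded, and is $O(r^2)$ at the origin because $h$ is a smooth function of $r^4$.

We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$.

\begin{lem}\label{identity}
If $\psi$ is a radial solution of \eqref{nls}, then $M(\psi)\in C^1([0,T))$ and
\begin{equation}\label{vir}
\frac12\frac d{dt}M(\psi)=\Lambda(\psi)-\frac\sigma p\int h|\psi|^p,
\end{equation}
where
\[
\Lambda(v)=\int b\big(2\gamma|\Delta v|^2+\mu|\nabla v|^2\big)+\gamma\big\langle\Delta v,\,2\nabla b\cdot\nabla v+\tfrac12(\Delta h)v\big\rangle-\frac\mu4\int(\Delta h)|v|^2 .
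\]
\end{lem}

\begin{proof}
The operator $X=V\cdot\nabla+\frac h2$ is skew-symmetric, and $M(v)=\operatorname{Im}\int\bar v\,Xv$. Let $v$ be radial and belong to every $H^k$. As $V$ is a gradient, we have $\partial_jV_k=\partial_kV_j$ and $\Delta V=\nabla h$, and Leibniz' rule gives
\[
[\Delta,X]v=2\dv\big((\nabla v\cdot\nabla)V\big)+\tfrac12(\Delta h)v=2\dv(b\nabla v)+\tfrac12(\Delta h)v .
\]
The second equality holds because $v$ is radial. Setting $L=\gamma\Delta^2-\mu\Delta$ and using the skew-symmetry of $X$, we get
\[
\langle Lv,Xv\rangle=\big\langle\gamma\Delta v-\tfrac\mu2v,\,[\Delta,X]v\big\rangle=\Lambda(v).
\]
Now let $f=|\psi|^{2\sigma}\psi\in C([0,T);L^{p'})$ and $\psi_\varepsilon=e^{\varepsilon\Delta}\psi$. Then $\psi_\varepsilon$ is radial, belongs to $C^1([0,T);H^k)$ for all $k$, and solves $i\partial_t\psi_\varepsilon=L\psi_\varepsilon-e^{\varepsilon\Delta}f$. Therefore
\[
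\frac12\frac d{dt}M(\psi_\varepsilon)=\langle i\partial_t\psi_\varepsilon,X\psi_\varepsilon\rangle=\Lambda(\psi_\varepsilon)-\langle e^{\varepsilon\Delta}f,X\psi_\varepsilon\rangle .
\]
Integrate in time and let $\varepsilon\to0$. The quadratic forms $M$ and $\Lambda$ are continuous on $H^2$. The last pairing is dominated by a constant times $\|\psi\|_p^{p-1}\|\psi\|_{W^{1,p}}$, which is locally integrable by Lemma \ref{lwp}. For almost every $t$ it tends to
\[
\langle f,X\psi\rangle=\frac1p\int V\cdot\nabla|\psi|^p+\frac12\int h|\psi|^p=\frac\sigma p\int h|\psi|^p .
\]
This proves \eqref{vir} in integrated form, and its right-hand side is continuous in $t$.
\end{proof}

\begin{lem}\label{estimate}
Let $\psi$ be a radial solution of \eqref{nls}. Set
\[
D=\|\rho^2\Delta\psi\|_2^2,\qquad P=\|\psi\|_p^p,\qquad \tau=1-\frac4{\sigma N}\in[0,1).
\]
There is a constant $C$, independent of $t$ and of $R\ge1$, such that
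\begin{align}
M(\psi)^2&\le CR^2(1+D),\label{size}\\
\frac d{dt}M(\psi)&\le4Q(\psi)-4\gamma D+\frac CR\Big(1+D+(1+D)^{1/N}P^\tau\Big).\label{main}
\end{align}
\end{lem}

\begin{proof}
Constants may depend on the conserved quantity $\|\psi\|_2$. Integrating by parts,
\[
\|\rho\nabla\psi\|_2^2=-\langle\rho^2\Delta\psi,\psi\rangle-2\langle\rho\nabla\psi,\psi\nabla\rho\rangle\le CD^{1/2}+C\|\rho\nabla\psi\|_2 .
\]
Hence
\begin{equation}\label{grad}
\|\rho\nabla\psi\|_2\le C(1+D)^{1/4},
\end{equation}
and \eqref{size} follows because $|M(\psi)|\le R\|\psi\|_2\|\rho\nabla\psi\|_2$.

If $b$ and $h$ are replaced by the constants $1$ and $N$, the right-hand side of \eqref{vir} becomes $2Q(\psi)$. Thus \eqref{weights} and the Cauchy--Schwarz inequality give
\[
\frac12\frac d{dt}M(\psi)\le2Q(\psi)-2\gamma D+\frac CR\Big(D^{1/2}\|\rho\nabla\psi\|_2+D^{1/2}+1\Big)+C\int\rho^4|\psi|^p .
\]
By \eqref{grad} the parenthesis is at most $C(1+D)$, so only the last integral remains. Since $R\rho\le r$ and $r^{N-1}\rho$ is increasing, for $r>0$ we have
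\[
R^{N-1}\rho^N|\psi(r)|^2\le r^{N-1}\rho\,|\psi(r)|^2\le2\int_r^\infty\rho\,|\psi|\,|\partial_s\psi|\,s^{N-1}ds\le C(1+D)^{1/4},
\]
again by \eqref{grad}. Finally $p-\frac8N=2(1-\tau)+p\tau$ and $\frac{4(N-1)}N\ge2$, so H\"older's inequality yields
\[
\int\rho^4|\psi|^p\le\big\|\rho^N|\psi|^2\big\|_\infty^{4/N}\,\|\psi\|_2^{2(1-\tau)}P^\tau\le\frac C{R^2}(1+D)^{1/N}P^\tau .\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec3}

Fix $\lambda>1$ and let $\psi$ be the maximal solution, defined on $[0,T)$, with $\psi(0)=\lambda u$. We keep the notation of Lemma \ref{estimate} and write $Q$ and $M$ for $Q(\psi(t))$ and $M(\psi(t))$. The constants $C$ do not depend on $t$ or $R$.

\begin{proof}[Proof of Theorem \ref{thm1}]
We proceed in three steps.

\medskip\noindent
{\bf First step: $Q$ stays away from zero.} Since $H(u)=\|u\|_p^p$ and $\lambda>1$,
\[
E_\omega(\psi(t))=E_\omega(\lambda u)=\Big(\frac{\lambda^2}2-\frac{\lambda^p}p\Big)\|u\|_p^p<E_\omega(u).
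\]
By Lemma \ref{sob}, the continuous function $\|\psi(t)\|_p$ never takes the value $\|u\|_p$. It starts above this value, so it stays above. Lemma \ref{gap} now gives
\begin{equation}\label{neg}
Q\le-a\quad\text{on }[0,T),\qquad a:=2\big(E_\omega(u)-E_\omega(\lambda u)\big)>0 .
\end{equation}

\medskip\noindent
{\bf Second step: the error in \eqref{main}.} We claim that
\begin{equation}\label{err}
1+D+(1+D)^{1/N}P^\tau\le C\big(|Q|+D\big).
\end{equation}
The assumption $\sigma\le4$ means exactly that $1/N\le1-\tau$. By Young's inequality,
\[
(1+D)^{1/N}P^\tau\le(1+D)^{1-\tau}P^\tau\le1+D+\tau P .
\]
Moreover, the definitions of $E_0$ and $Q$ show that
\[
\frac{\sigma N}{2p}\,\tau P+\frac\mu2\|\nabla\psi\|_2^2=2E_0(\psi)-Q=2E_0(\lambda u)+|Q| .
\]
Thus $\tau P\le C(1+|Q|)$. Since $1\le|Q|/a$, the claim follows.

\medskip\noindent
{\bf Third step: conclusion.} Insert \eqref{err} into \eqref{main} and fix $R$ large enough. Using \eqref{neg} and then \eqref{size}, we find $c>0$ such that
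\[
\frac{dM}{dt}\le-|Q|-\gamma D\le-a-\gamma D\le-c\,(1+M^2)\qquad\text{on }[0,T).
\]
Hence $\frac d{dt}\arctan M\le-c$, which forces $T\le\pi/c$. By Lemma \ref{lwp}, $\|\Delta\psi(t)\|_2\to\infty$ as $t\to T$. As $\lambda u\to u$ in $H^2$ when $\lambda\to1$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The condition $\sigma\le4$ was used only to prove \eqref{err}. Suppose that $\psi$ is bounded in $H^2$ on $[0,T)$. Since $\rho\le1$, the left-hand side of \eqref{err} is then bounded uniformly in $t$ and $R$, so \eqref{err} follows from \eqref{neg}. The third step gives $T<\infty$, and the boundedness of $\psi$ contradicts Lemma \ref{lwp}.
\end{proof}

\end{document}
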